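\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{The log-L\'evy moment problem and the optimal range of Carleman's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a L\'evy process with L\'evy measure $\Pi$ and all positive exponential moments finite. We prove that Carleman's condition is necessary, and not only sufficient, for the Stieltjes moment determinacy of $e^{Y_t}$ whenever the jumps of $Y$ have finite $3/2$-variation. The same holds whenever the logarithm of $h\mapsto\int_{|x|\le h}|x|^3\Pi(dx)$ is square integrable at $0$. The result covers every time, the threshold time included, and the law may be singular. Both hypotheses are optimal: when the integral diverges, an arithmetic resonance between the jump sizes can make the law determinate although Carleman's series converges, and this already occurs at Blumenthal--Getoor index $3/2$. Lin's conjecture follows under either hypothesis. We also prove a H\"older-type theorem for independent positive random variables with non-discrete supports: if each $\xi_i^{p_i}$ is indeterminate and $\sum 1/p_i\ge1$, then $\xi_1\cdots\xi_k$ is indeterminate. It gives one implication of Lin's conjecture, at integer times, for every L\'evy process.
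\end{abstract}

\maketitle

\section{Introduction}

Let $(Y_t)_{t\ge0}$ be a real L\'evy process whose positive exponential moments are finite, and put $X_t=e^{Y_t}$. The laws of the $X_t$ form a multiplicative convolution semigroup with moments
\[
\E[X_t^n]=e^{t\Psi(n)},\qquad n,t\ge0 .
\]
The log-L\'evy moment problem, as it is called by Patie and Vaidyanathan \cite{PV}, is to decide for which $t$ these moments determine the law of $X_t$ among measures on $[0,\infty)$. By Carleman's criterion they do so when
\begin{equation}\label{eq:carleman}
\sum_{n\ge1}\exp\Big(-\frac{t\Psi(n)}{2n}\Big)=\infty .
\end{equation}
We ask when this condition is also necessary, so that the problem is settled by the size of the moments alone.

The answer is known in some cases. A Gaussian component makes $X_t$ indeterminate at all times \cite{PVa}. For Urbanik's semigroup \cite{Urbanik}, with moments $(n!)^t$, Berg \cite{Berg05} found that determinacy holds exactly up to $t=2$. Patie and Vaidyanathan \cite{PV} studied the Berg--Urbanik semigroups, with moments $(\phi(1)\cdots\phi(n))^t$ for a Bernstein function $\phi$. They estimated the threshold time, identified it under additional assumptions on $\phi$, and asked what can happen at that time. Simon \cite{Simon} treated infinitely divisible moment sequences under a self-decomposability assumption. These works, like the converses to Carleman's criterion in \cite{Pakes,PVa,Lin17}, rest on the study of a regular density. For a general L\'evy process there may be no density at all. The criteria of de Branges \cite{dB} and Poltoratski \cite{Polt} allow arbitrary measures, but they ask for the existence of an auxiliary entire function or sequence.

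Our main result, Theorem \ref{thm:main}, shows that \eqref{eq:carleman} characterizes determinacy for all L\'evy processes except possibly those whose small jumps are both very active and extremely lacunary. Theorem \ref{thm:sharp} shows that such exceptions exist and that the boundary we draw is the right one. In particular, the Blumenthal--Getoor index $3/2$ is critical for the validity of Carleman's criterion. We then turn to Lin's conjecture \cite{Lin18}, which compares $X_t$ with the power $X_1^t$. Here we prove a result on powers and products, Theorem \ref{thm:holder}, that uses neither infinite divisibility nor any growth condition.

The proof of Theorem \ref{thm:main} works with the zeros of orthogonal polynomials. We reserve a finite part of the L\'evy measure and use its jumps to steer $Y_t$ into a prescribed small interval while avoiding the zeros of a given polynomial. This yields a bound on the number of zeros that propagates from each degree to the next. For Theorem \ref{thm:sharp} we use the effect of gaps on Green's functions, an idea that goes back to Benedicks \cite{Benedicks}. Theorem \ref{thm:holder} comes from distributing the exponents $1,2,3,\dots$ among the factors and applying a comparison theorem of Smith \cite{Smith}.

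Section \ref{sec:main} contains the statements, Section \ref{sec:ex} some examples, and Section \ref{sec:proofs} the proofs.

\section{Main results}\label{sec:main}

We first fix notation. A finite measure on $[0,\infty)$ with all moments finite is \emph{determinate} if no other measure on $[0,\infty)$ has the same moments, and \emph{indeterminate} otherwise. The same words are applied to random variables through their laws. Throughout,
\[
\Psi(u)=\log\E[e^{uY_1}]=bu+\frac{\sigma^2u^2}{2}+\int_\R\big(e^{ux}-1-ux\mathbf 1_{\{|x|\le1\}}\big)\Pi(dx)
\]
is finite for all $u\ge0$. Since $\Psi$ is convex and $\Psi(0)=0$, the ratio $\Psi(u)/u$ is non-decreasing. We measure the presence of small jumps by
\[
V(h)=\int_{|x|\le h}|x|^3\,\Pi(dx),\qquad h>0 .
\]

\subsection{The log-L\'evy moment problem}

\begin{theorem}\label{thm:main}
Assume that at least one of the following conditions holds:
\begin{enumerate}
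\item[(a)] $\displaystyle\int_{|x|\le1}|x|^{3/2}\,\Pi(dx)<\infty$;
\item[(b)] $\displaystyle\int_0^1\big(\log V(h)\big)^2\,dh<\infty$;
\item[(c)] $\sigma>0$ or $\Pi((0,\infty))>0$.
\end{enumerate}
Then, for all $s,t>0$,
\begin{equation}\label{eq:iff}
X_t^s\text{ is determinate}\quad\Longleftrightarrow\quad\sum_{n\ge1}\exp\Big(-\frac{st\,\Psi(n)}{2n}\Big)=\infty .
\end{equation}
Under {\rm(c)}, $X_t^s$ is always indeterminate.
\end{theorem}

\begin{remark}
Condition (a) is an upper bound on the activity of the small jumps, and it holds when the Blumenthal--Getoor index is below $3/2$. Condition (b) is a very weak lower bound. It holds as soon as $V(h)\ge\exp(-h^{-\gamma})$ near $0$ for some $\gamma<1/2$.
\end{remark}

\begin{remark}
As the terms of the series are non-increasing, the threshold time of $X_t$ under any of (a)--(c) is $2/\alpha$, where $\alpha=\liminf_n\Psi(n)/(n\log n)$. The equivalence \eqref{eq:iff} also decides the threshold time itself.
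\end{remark}

The proof is given in Section \ref{sec:pfmain}. Our next result shows that the hypotheses cannot be relaxed. We write $a_k\asymp b_k$ when $a_k/b_k$ is bounded away from $0$ and $\infty$. Let $(h_k)_{k\ge1}$ be a decreasing sequence of negative integer powers of $2$ with
\begin{equation}\label{eq:tower}
h_k^{-1/4}\le\log(1/h_{k+1})\le h_k^{-3/4}.
\end{equation}
Consider the L\'evy processes with $\sigma=0$ and
\begin{equation}\label{eq:family}
\Pi=\sum_{k\ge1}\lambda_k\delta_{-h_k},\qquad \lambda_k\asymp h_k^{-1}\log(1/h_{k+1}).
\end{equation}

\begin{theorem}\label{thm:sharp}
The equivalence \eqref{eq:iff} holds for all the processes \eqref{eq:family} if and only if
\begin{equation}\label{eq:brjuno}
\sum_{k\ge1}h_k\big(\log h_{k+1}\big)^2<\infty .
\end{equation}
If \eqref{eq:brjuno} fails, the masses $\lambda_k$ can be chosen so that $X_1$ is determinate while the series \eqref{eq:carleman} converges at $t=1$. In particular, this happens for a process with $\int_{|x|\le1}|x|^p\,\Pi(dx)<\infty$ for every $p>3/2$.
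\end{theorem}

We prove this in Section \ref{sec:pfsharp}. For the measures \eqref{eq:family}, condition \eqref{eq:brjuno} is exactly (b). Thus (b) is the dividing line within this family, and the exponent $3/2$ in (a) cannot be increased. Condition \eqref{eq:brjuno} resembles Brjuno's small divisor condition, with the logarithm squared.

\begin{remark}
We do not obtain an exact criterion for the processes that violate all of (a)--(c). Theorem \ref{thm:sharp} shows that it cannot be Carleman's. The failure of the converse to Carleman's criterion for weights that are monotone but not log-convex was shown, by a different mechanism, by Borichev \cite{Borichev}.
\end{remark}

\subsection{Powers, products and Lin's conjecture}

We call a random variable with values in $(0,\infty)$ \emph{non-discrete} if its support has an accumulation point in $(0,\infty)$.

\begin{theorem}\label{thm:holder}
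Let $\xi_1,\dots,\xi_k$ be independent non-discrete positive random variables with all moments finite, and let $p_1,\dots,p_k>0$ satisfy
\[
\frac1{p_1}+\dots+\frac1{p_k}\ge1 .
\]
If each $\xi_i^{p_i}$ is indeterminate, then so is $\xi_1\cdots\xi_k$.
\end{theorem}

The case $k=1$ shows that every such variable has a threshold $T(\xi)\in[0,\infty]$, with $\xi^s$ determinate for $s<T(\xi)$ and indeterminate for $s>T(\xi)$. The general case then gives, for independent variables,
\[
\frac1{T(\xi_1\xi_2)}\ge\frac1{T(\xi_1)}+\frac1{T(\xi_2)} .
\]
The closest earlier results that we know are the lemma of Berg and Dur\'an \cite{BD}, in which one factor is already indeterminate, and the theorems of Lin and Stoyanov \cite{LS15,LS16}, which assume regular densities and prescribed growth.

For the semigroups considered here, Lin's conjecture \cite[Conjecture 1]{Lin18} states that $X_t$ is determinate if and only if $X_1^t$ is. It was verified in \cite{PV} for some Berg--Urbanik semigroups.

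\begin{corollary}\label{cor:lin}
\begin{enumerate}
\item Lin's conjecture holds, for all $t>0$, under any of the conditions {\rm(a)--(c)}.
\item Without any of these conditions, and for every integer $k\ge1$, the indeterminacy of $X_1^k$ implies that of $X_k$, and the indeterminacy of $X_{1/k}$ implies that of $X_1^{1/k}$.
\end{enumerate}
\end{corollary}

Both statements are established in Section \ref{sec:pfholder}.

\subsection{A Krein-type criterion without densities}

Theorem \ref{thm:main} rests on the following criterion. It replaces the density in Krein's logarithmic integral by the masses of intervals of fixed length, at the price of an independent compound Poisson factor.

\begin{theorem}\label{thm:krein}
Let $W$ be a real random variable with $\E[e^{nW}]<\infty$ for all $n\ge0$. Suppose that, for some $A>1$ and some integer $m_1$,
\begin{equation}\label{eq:q}
\sum_{m\ge m_1}e^{-m/2}q_m<\infty,\qquad\text{where } q_m=-\log\P(m+1<W\le m+A).
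\end{equation}
Let $S$ be an independent compound Poisson variable whose finite L\'evy measure $\varrho$ is carried by $(0,1]$. If $v(h)=\int_{(0,h]}x\,\varrho(dx)$ satisfies $\int_0^1(\log v(h))^2dh<\infty$, then $e^{W-S}$ is indeterminate.
\end{theorem}

See Section \ref{sec:pfkrein} for the proof. Earlier versions of Krein's theorem for certain measures without a positive density, including measures on a lattice, are due to Pedersen \cite{Pedersen}.

\section{Examples}\label{sec:ex}

\begin{example}
Let $h_1$ be a small negative integer power of $2$, let $\gamma\in(1/4,3/4)$, and put $h_{k+1}=2^{-\lceil h_k^{-\gamma}\rceil}$. The processes \eqref{eq:family} then have Blumenthal--Getoor index $1+\gamma$. As in Orey's examples \cite{Orey}, their laws are singular at all times, because
\[
\big|\E[e^{2\pi iY_t/h_k}]\big|\ge\exp\big(-Cth_k^{-2}h_{k+1}^{1-\gamma}\big)\longrightarrow1 .
\]
So no criterion based on a density applies. By Theorem \ref{thm:sharp}, Carleman's criterion is exact for all these processes if and only if $\gamma<1/2$.
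\end{example}

\begin{example}
For a Berg--Urbanik semigroup, $\Psi(n)=\sum_{k\le n}\log\phi(k)\le n\log(Cn)$. On the other hand, $\Psi(n)\ge cn^2\int_{|x|\le1/n}x^2\Pi(dx)-Cn$. Summing over dyadic shells shows that (a) holds. By concavity $\phi(k)\ge k\phi(n)/n$ for $k\le n$, so $e^{\Psi(n)/n}\asymp\phi(n)$. In this special case \eqref{eq:iff} therefore reads $\sum_n\phi(n)^{-st/2}=\infty$. If $\phi(u)\asymp u^\beta(\log u)^\gamma$ at infinity with $0<\beta<1$, the law at the threshold time $2/\beta$ is indeterminate exactly when $\gamma>\beta$.
\end{example}

\begin{example}
The condition on the exponents in Theorem \ref{thm:holder} is sharp. Let $\xi_i=\mathbf e_i^{c_i}$, with independent standard exponential variables $\mathbf e_i$. Then $\xi_i^{p_i}$ is indeterminate if and only if $c_ip_i>2$, and the product satisfies Carleman's condition if $\sum c_i\le2$. When $\sum1/p_i<1$, both can be arranged.
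\end{example}

\section{Proofs of main results}\label{sec:proofs}

The letters $c,C$ denote positive constants whose value may change. We use three classical facts.

\begin{enumerate}
\item[(F1)] A measure with finite moments that dominates an indeterminate measure is indeterminate. If $\xi$ is indeterminate and $\xi'>0$ is independent with finite moments, then $\xi\xi'$ is indeterminate \cite[Lemma 2.2]{BD}.
\item[(F2)] If $\nu$ is indeterminate and $K\subset\C$ is compact, then $\sup_K|p|\le C_K\|p\|_{L^2(\nu)}$ for all polynomials $p$ \cite{Akhiezer}.
\item[(F3)] Let $\nu$ be a measure on $(0,\infty)$ with finite moments and infinite support. Let $P_n$ be the $n$th orthogonal polynomial of $x\,\nu(dx)$, normalized by $P_n(0)=1$. Its zeros are simple, lie in the convex hull of the support, and interlace with those of $P_{n+1}$. The Gauss--Radau quadrature $\nu_n$ is a positive measure, carried by $0$ and these zeros, with the same moments as $\nu$ up to order $2n$. Hence
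\[
\int P_n^2\,d\nu=\nu_n(\{0\})\le\nu((0,\infty)).
\]
Every weak limit point of $(\nu_n)$ has the moments of $\nu$. In particular, $\nu_n\to\nu$ weakly if $\nu$ is determinate \cite{Akhiezer}.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:krein}}\label{sec:pfkrein}

Put $L(t)=\log|1-e^t|$. To a finite set $\mathcal Z\subset\R$ we associate
\[
p(x)=\prod_{s\in\mathcal Z}(1-xe^{-s}),\qquad U(y)=\log|p(e^y)|=\sum_{s\in\mathcal Z}L(y-s),\qquad N(y)=\#\{s\in\mathcal Z:s\le y\}.
\]
The first lemma is a form of Carleman's formula.

\begin{lemma}\label{lem:count}
For every $y\in\R$, $N(y)e^{-y/2}\le\int_y^\infty U(r)e^{-r/2}dr$.
\end{lemma}

\begin{proof}
Let $J(t)=\int_t^\infty L(r)e^{-r/2}dr$. Expanding the logarithm gives $J(0)=4\log2$ and $J(-\infty)=0$. Since $L<0$ on $(-\infty,0)$, we have $J\ge0$ there. Since $L$ increases on $(0,\infty)$, we have $J(t)\ge e^{-t/2}J(0)\ge e^{-t/2}$ for $t\ge0$. Thus
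\[
\int_y^\infty L(r-s)e^{-r/2}dr=e^{-s/2}J(y-s)\ge e^{-y/2}\mathbf 1_{\{s\le y\}},
\]
and we sum over $s\in\mathcal Z$.
\end{proof}

\subsubsection{Choice of scales}
In the rest of this proof, constants depend only on $A$ and $\varrho$. Write $|\varrho|$ for the total mass of $\varrho$, and call $2^{-i}$, $i\ge0$, a dyadic number. Let $h$ be dyadic. The sum of $\sqrt x$ over dyadic $x\le h$ is less than $4$, while the sum of $x\varrho((x/2,x])$ is at least $v(h)$. So some dyadic $x\le h$ satisfies $\sqrt x\,\varrho((x/2,x])\ge v(h)/4$. For this $x$, both $x$ and $\varrho((x/2,x])$ are at least $c\,v(h)^2$.

Set $h_0=1$, and let $h_{k+1}$ be such a number $x$ for $h=h_k/4$. For $k\ge1$ define
\[
\theta_k=\varrho((h_k/2,h_k]),\qquad\Lambda_k=\log\frac1{\min(h_k,\theta_k)}>1,\qquad D_k=\sum_{j=1}^k\frac{h_{j-1}}{h_j}\Lambda_j .
\]
Then $h_k\le4^{-k}$ and $\Lambda_{k+1}\le C+2\log^+(1/v(h))$ for $h\in(h_k/8,h_k/4]$. These intervals are disjoint, so the hypothesis on $v$ gives
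\begin{equation}\label{eq:sum}
\sum_{k\ge0}h_k\Lambda_{k+1}^2<\infty .
\end{equation}

\subsubsection{Steering the variable}
Fix $m\ge m_1$ and $k\ge1$, and divide $(m,m+1]$ into cells $I=(a,a+h_k]$. Let $z_I$ be the number of points of $\mathcal Z$ in $(a-h_k,a+2h_k]$. Call $I$ \emph{good} if $z_Ih_{k+1}\le h_k/2$, and put
\[
G_I=\{w\in(a-h_k/2,a+h_k]:\ \dist(w,\mathcal Z)>h_{k+1}/4\}.
\]

\begin{lemma}\label{lem:steer}
If $I$ is good, then $\P(W-S\in G_I)\ge\exp\big(-q_m-C(1+D_k+z_I\Lambda_{k+1})\big)$.
\end{lemma}

\begin{proof}
Realize the jumps of $S$ in $(h_j/2,h_j]$ as the first $R_j$ terms of an i.i.d.\ sequence $(\eta_{j,i})_{i\ge1}$, where $R_j$ is an independent Poisson variable with mean $\theta_j$. Condition on all these sequences and on $W$, assuming $m+1<W\le m+A$.

Starting from $W$, subtract $\eta_{1,1},\eta_{1,2},\dots$ for as long as the result stays above $a$. Then do the same with the sequences of index $2,\dots,k$ in turn. At stage $j$ this uses $r_j\le2Ah_{j-1}/h_j$ terms and ends in $(a,a+h_j]$. Let $w_0\in I$ be the final point.

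The points $w_r=w_0-\sum_{i\le r}\eta_{k+1,i}$, $0\le r\le z_I$, lie in $(a-h_k/2,a+h_k]$ and are more than $h_{k+1}/2$ apart. Each of the $z_I$ nearby points of $\mathcal Z$ is within $h_{k+1}/4$ of at most one of them, and the other points of $\mathcal Z$ are within that distance of none. Hence $w_{r_{k+1}}\in G_I$ for some $r_{k+1}\le z_I$.

The conditional probability that $R_j=r_j$ for all $j\le k+1$, and that $S$ has no other jump, is $e^{-|\varrho|}\prod_{j\le k+1}\theta_j^{r_j}/r_j!$. As $r_j\le2A/h_j$, each factor $\theta_j^{r_j}/r_j!$ is at least $e^{-Cr_j\Lambda_j}$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:local}
Suppose that $N(y)\le e^{y/2}$ for all $y\in\R$ and that $\E[p(e^{W-S})^2;\,W-S\ge m-1]\le1$. Then, for every $k\ge1$,
\begin{equation}\label{eq:local}
e^{-m/2}\int_m^{m+1}U^+(y)\,dy\le C\Big(e^{-m/2}(1+q_m+D_k)+h_k\Lambda_{k+1}+h_{k+1}e^{m/2}\Big).
\end{equation}
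\end{lemma}

\begin{proof}
The bound on $N$ gives $\sum_Iz_I\le3N(m+2)\le Ce^{m/2}$ and
\begin{equation}\label{eq:crude}
\sum_{s\in\mathcal Z}\log(1+e^{y-s})=\int_\R\frac{N(s)}{1+e^{s-y}}\,ds\le\pi e^{y/2}.
\end{equation}
The cells that are not good therefore have total length at most $Ch_{k+1}e^{m/2}$, and $U\le Ce^{m/2}$ on them. They account for the last term in \eqref{eq:local}.

Let $I$ be good. By Lemma \ref{lem:steer} and the assumed $L^2$ bound, there is $w\in G_I$ with
\[
U(w)\le C(1+q_m+D_k+z_I\Lambda_{k+1}).
\]
Multiplied by $h_ke^{-m/2}$ and summed over the good cells, these bounds are absorbed by the first two terms in \eqref{eq:local}.

It remains to compare $U(y)$, $y\in I$, with $U(w)$. Put $\widetilde L=\max(L,\log(h_{k+1}/8))$. Then $L\le\widetilde L$, and $L(w-s)=\widetilde L(w-s)$ for all $s\in\mathcal Z$ because $w\in G_I$. Consequently
\[
U(y)-U(w)\le\sum_{s\in\mathcal Z}\int_{y-2h_k}^{y+2h_k}|\widetilde L'(t-s)|\,dt .
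\]
The total variation of $\widetilde L(\cdot-s)$ on $[m-1,m+2]$ is at most $C\Lambda_{k+1}\min(1,e^{m-s})$. By Fubini's theorem and \eqref{eq:crude}, the integral of the right-hand side over $y\in(m,m+1]$ is at most $Ch_k\Lambda_{k+1}e^{m/2}$. This proves \eqref{eq:local}.
\end{proof}

\subsubsection{Induction on the degree}
The numbers $\tau_k=2^{-k/2}/h_k$ increase to infinity. For large $m$ define $k(m)$ by $\tau_{k(m)}\le e^{m/2}<\tau_{k(m)+1}$, and let $\delta_m$ be the right-hand side of \eqref{eq:local} with $k=k(m)$. We claim that $\sum_m\delta_m<\infty$.

First, at most $2\log\tau_{k+1}\le2\Lambda_{k+1}$ values of $m$ have $k(m)=k$. So $\sum_mh_{k(m)}\Lambda_{k(m)+1}$ is finite by \eqref{eq:sum}. Next,
\[
\sum_mh_{k(m)+1}e^{m/2}\le C\sum_kh_{k+1}\tau_{k+1}<\infty .
\]
Finally, \eqref{eq:sum} implies $h_{j-1}\Lambda_j\le Ch_{j-1}^{1/2}\le C2^{-j}$, whence
\[
\sum_me^{-m/2}D_{k(m)}\le C\sum_j\frac{h_{j-1}\Lambda_j}{h_j\tau_j}=C\sum_j2^{j/2}h_{j-1}\Lambda_j<\infty .
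\]
Together with \eqref{eq:q}, this proves the claim.

Choose $m_0\ge\max(3,m_1)$ with $\sum_{m\ge m_0}\delta_m\le1/4$. Let $\nu$ be the law of $e^{W-S}$ restricted to $[e^{m_0-1},\infty)$. Lemma \ref{lem:steer}, with $\mathcal Z$ empty and $k$ large, shows that the support of $\nu$ contains $[e^{m_0},\infty)$. Let $P_n$ be as in (F3), and let $N_n(y)$ be the number of its zeros in $(0,e^y]$. We show by induction that
\begin{equation}\label{eq:ind}
N_n(y)\le e^{y/2}\qquad\text{for all }y\in\R .
\end{equation}
This is clear for $n=0$. Assume it for $n$. Since $\int P_n^2d\nu\le1$, Lemma \ref{lem:local} applies to $P_n$ for every $m\ge m_0$. Lemma \ref{lem:count} then gives $N_n(y)\le\frac14e^{y/2}$ for $y\ge m_0$, and hence $N_n(y)\le\frac12e^{y/2}$ for $y\ge m_0-1$. By interlacing,
\[
N_{n+1}(y)\le N_n(y)+1\le e^{y/2},\qquad y\ge m_0-1,
\]
while $N_{n+1}(y)=0$ for $y<m_0-1$. This proves \eqref{eq:ind}.

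The quadrature $\nu_n$ thus has at most $1+\sqrt x$ atoms in $[0,x]$. Any weak limit point of $(\nu_n)$ has a locally finite support and so differs from $\nu$. By (F3), $\nu$ is indeterminate, and by (F1) so is $e^{W-S}$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}

Each of (a)--(c) is preserved when $(Y_r)_{r\ge0}$ is replaced by $(sY_{tr})_{r\ge0}$, whose exponent is $t\Psi(s\,\cdot)$. By monotonicity of $\Psi(u)/u$, the series in \eqref{eq:iff} and Carleman's series for $X_t^s$ both converge if and only if $\int_1^\infty e^{-st\Psi(u)/(2u)}du$ does. We may therefore take $s=t=1$. In view of Carleman's criterion, only the assertions of indeterminacy need a proof.

\subsubsection{Condition {\rm(c)}}
If $\sigma>0$, then $X_1$ has a log-normal factor and (F1) applies. Suppose instead that $\lambda=\Pi([a,a'])>0$ for some $0<a<a'$. Let $F$ be the normalized restriction of $\Pi$ to $[a,a']$, and let $f_n=\int e^{nx}F(dx)\ge e^{an}$. The entire function
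\[
\prod_{n\ge0}(1-w/f_n)=\sum_{j\ge0}c_jw^j
\]
has order zero, so $|c_j|\le C\lambda^j/j!$. The signed measure $\chi=\sum_jc_jF^{*j}$ has mass $1$ at the origin and satisfies $\int e^{nx}\chi(dx)=0$ for all integers $n\ge0$. Moreover $|\chi|\le C\mu$, where $\mu$ is the compound Poisson law with L\'evy measure $\lambda F$. Thus $\mu+\chi/C$ is a different law with the same exponential moments of integer order, and (F1) concludes.

\subsubsection{Reduction of {\rm(a)} to {\rm(b)}}
From now on, $\sigma=0$, there are no positive jumps, and Carleman's series converges. Removing the drift and the jumps below $-1$ changes $\Psi(u)/u$ by a bounded amount on $[1,\infty)$. By (F1) we may remove them. After reflecting $\Pi$, we have
\[
\Psi(u)=\int_{(0,1]}(e^{-ux}-1+ux)\,\Pi(dx),\qquad\int_0^\infty e^{-\Psi(u)/(2u)}du<\infty .
\]
The integrand on the right is non-increasing, so $\Psi(u)/u\ge2\log u-C$.

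Assume (a), and put $H(h)=\int_{(h,1]}x\,\Pi(dx)$. We have $\Psi(u)/u\le\int x\min(1,ux)\,\Pi(dx)$. For $u\ge1$, consider separately $x>h$, $x\le u^{-2}$ and $u^{-2}<x\le h$. This gives
\[
2\log u\le C+H(h)+u^4V(h).
\]
Hence $V(h)>0$, and the choice $u=\max(1,V(h)^{-1/4})$ yields $\log^+(1/V(h))\le C+2H(h)$. Finally,
\[
\int_0^1H(h)^2dh=\iint xx'\min(x,x')\,\Pi(dx)\Pi(dx')\le\Big(\int x^{3/2}\,\Pi(dx)\Big)^2<\infty .
\]
So (b) holds.

\subsubsection{Condition {\rm(b)}}
Let $\varrho(dx)=x^2\Pi(dx)$. This is a finite measure with $\varrho\le\Pi$ and $v=V$. We may write $Y_1=W-S$, where $S$ is as in Theorem \ref{thm:krein} and $W$ is independent and infinitely divisible, with exponent
\[
\Psi_0(u)=\Psi(u)+\int(1-e^{-ux})\varrho(dx)\ge\Psi(u).
\]
We check \eqref{eq:q}. Note that $\Psi_0''\le|\varrho|$ and $\Psi_0'(u)\ge\Psi_0(u)/u\to\infty$. Put $d=2|\varrho|^{1/2}$ and $A=2+2d$. For large $m$, choose $u>0$ with $\Psi_0'(u)=m+2+d$. Under the tilted law $e^{uW-\Psi_0(u)}\,d\P$, Chebyshev's inequality gives the event $\{m+2\le W\le m+A\}$ probability at least $3/4$. Therefore $q_m\le1+\Psi_0^*(m+A)$, where
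\[
\Psi_0^*(y)=\sup_{u\ge0}\,(uy-\Psi_0(u))=\int_0^\infty(y-\Psi_0'(u))^+du .
\]
This function is non-decreasing, and
\[
\int_\R\Psi_0^*(y)e^{-y/2}dy=4\int_0^\infty e^{-\Psi_0'(u)/2}du\le4\int_0^\infty e^{-\Psi(u)/(2u)}du<\infty .
\]
Thus \eqref{eq:q} holds, and Theorem \ref{thm:krein} shows that $X_1$ is indeterminate. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}\label{sec:pfsharp}

For the measures \eqref{eq:family} and large $k$, we have $|\log V(h)|\asymp\log(1/h_{k+1})$ on $[h_{k+1},h_k)$. So \eqref{eq:brjuno} is equivalent to (b), and Theorem \ref{thm:main} gives its sufficiency. Assume now that
\[
B_k=\sum_{j\le k}h_j(\log h_{j+1})^2\longrightarrow\infty .
\]

\subsubsection{The process}
Choose an infinite set $\mathcal K$ of indices with $B_k\ge1$ on $\mathcal K$ and $\sum_{k\in\mathcal K}1/B_k<\infty$. Put $\epsilon_k=\max(k^{-2},1/B_k)$ for $k\in\mathcal K$, and $\epsilon_k=k^{-2}$ otherwise. Then $\sum\epsilon_k<\infty$. Let
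\[
d_k=\frac1{h_{k+1}\log(1/h_{k+2})}\in\big[h_{k+1}^{-1/4},h_{k+1}^{-3/4}\big].
\]
Take $0=y_0<y_1<y_2<\cdots$ with $y_k=2\log(d_k/\epsilon_k)$ for all large $k$. Since $y_{k-1}/y_k\to0$, the increments $a_k=y_k-y_{k-1}$ satisfy $a_k\asymp\log(1/h_{k+1})$. Set $\lambda_k=a_k/h_k$ and
\[
Y_1=\sum_{j\ge1}(a_j-h_jR_j),\qquad Z_k=\sum_{j>k}(a_j-h_jR_j),
\]
where the $R_j$ are independent Poisson variables with means $\lambda_j$. The variance of $Z_k$ is $s_k^2=\sum_{j>k}a_jh_j\asymp1/d_k$. Because $h_j$ is an integer multiple of $h_k$ for $j\le k$,
\begin{equation}\label{eq:lattice}
Y_1-Z_k\in y_k-h_k\{0,1,2,\dots\}.
\end{equation}
We have $\E[e^{uZ_k}]\le e^{s_k^2u^2/2}$ for $u\ge0$, and $\E[e^{-uZ_k}]\le e^{s_k^2u^2}$ for $0\le u\le1/h_{k+1}$. With $w_k=d_k^{-1/4}$, Chernoff's bound gives, for large $k$,
\begin{equation}\label{eq:chernoff}
\P(|Z_k|>w_k)\le2\exp(-c\,d_k^{1/2}).
\end{equation}

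\subsubsection{Carleman's series converges}
Here $\Psi'(u)=\sum_ja_j(1-e^{-uh_j})$. Let $k$ be large and put $u_k=h_k^{-1}\log y_k$. For $u\ge u_k$,
\[
\Psi'(u)\ge y_k-1+\tfrac12a_{k+1}\min(1,uh_{k+1}).
\]
Since $a_{k+1}\ge ch_{k+1}^{-1/4}$, we have $u_{k+1}e^{-a_{k+1}/4}\to0$. Hence
\[
\int_{u_k}^{u_{k+1}}e^{-\Psi'(u)/2}du\le Ce^{-y_k/2}\Big(\frac1{a_{k+1}h_{k+1}}+1\Big)\le C\epsilon_k .
\]
So $f=e^{-\Psi'/2}$ is integrable on $(0,\infty)$. The P\'olya--Knopp inequality
\[
\int_0^\infty\exp\Big(\frac1u\int_0^u\log f\Big)du\le e\int_0^\infty f,
\]
see \cite[Theorem 335]{HLP}, shows that the series \eqref{eq:carleman} converges at $t=1$.

\subsubsection{A Green function}
Put $\ell_j=\log d_j$ and $J_j=(\ell_j/4,\ell_j/2)$. For large $j$, these intervals are at mutual distance at least $1$. Also, by \eqref{eq:tower}, $h_j\ell_j\le1$ and $\log(1/h_j)=o(\ell_j)$. Fix large integers $j_0<k$, put $R=e^{y_k+1}$, and define
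\[
E=[0,R]\setminus\bigcup_{j_0\le j\le k}\big\{e^y:\ y\in J_j,\ \dist(y,y_j+h_j\Z)>w_j\big\}.
\]
This finite union of intervals contains $[0,1]$ and $[R/e,R]$. From now on, constants do not depend on $j_0$, $k$ or the parameter $M$ introduced below.

Let $g$ be the Green function of $\C\setminus E$ with pole at infinity, extended by $0$ on $E$, and let $\omega$ be the equilibrium measure of $E$. As $g(0)=0$,
\[
g(z)=\int\log|1-z/s|\,\omega(ds),\qquad G(r):=g(-r)=\max_{|z|\le r}g(z).
\]
The Poisson formula in $\C\setminus[0,\infty)$ reads
\begin{equation}\label{eq:poisson}
\Phi(r):=\frac{G(r)}{\sqrt r}=\frac1\pi\int_1^\infty\frac{g(x)}{(x+r)\sqrt x}\,dx .
\end{equation}
Thus $\Phi$ is non-increasing and $\Phi\le2\Phi(1)$. Comparison with the Green functions of $[0,R]$ and $[R/e,R]$ gives $\Phi(R)\ge R^{-1/2}$, and $G(x)\le\log(Cx/R)$ for $x\ge R$.

\begin{lemma}\label{lem:boost}
$\Phi(1)\ge R^{-1/2}\exp\big(c(B_k-B_{j_0})\big)$.
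\end{lemma}

\begin{proof}
Let $j_0\le j\le k$ and write $h=h_j$. Take $y$ with $[y-1,y+1]\subset J_j$ and $\dist(y,y_j+h\Z)\ge h/4$. On the rectangle $|\Re\zeta-y|\le1$, $|\Im\zeta|\le1/2$, consider the subharmonic function
\[
\psi(\zeta)=h\log\frac{|\sin(\pi(\zeta-y_j)/h)|}{\pi w_j/h}-5\Re\big[(\zeta-y)^2\big].
\]
Its first term is at most $\pi/2+h\ell_j/4\le2$. Hence $\psi\le0$ on the vertical sides and $\psi\le4$ on the horizontal sides. Also $\psi\le0$ at the points with $e^\zeta\in E$.

On the horizontal sides, $g(e^\zeta)\ge cG(e^y)$, by Harnack's inequality in the strip $0<\Im\zeta<2\pi$ and by symmetry. The maximum principle now gives
\[
g(e^y)\ge cG(e^y)\psi(y)\ge c\,h_j\ell_j\,G(e^y),
\]
since $\psi(y)\ge h(\ell_j/4-\log(\sqrt2\pi/h))\ge h\ell_j/5$.

Suppose that $[\log r-1,\log r+2]\subset J_j$. The last bound then holds for half of the points $y\in[\log r,\log r+1]$. By \eqref{eq:poisson},
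\[
\Phi(r)-\Phi(er)\ge cr^{-3/2}\int_r^{er}g(x)\,dx\ge c\,h_j\ell_j\,\Phi(r).
\]
At least $\ell_j/5$ consecutive steps of this kind fit in $J_j$, so $\Phi$ decreases across $e^{J_j}$ by a factor at least $\exp(ch_j\ell_j^2)$. We multiply over $j$, and use $\ell_j\ge\frac14\log(1/h_{j+1})$ and $\Phi(R)\ge R^{-1/2}$.
\end{proof}

\subsubsection{Determinacy}
Let $M$ be large. Choose $j_0$ so large that, with the constant of \eqref{eq:chernoff},
\begin{equation}\label{eq:j0}
\sum_{j\ge j_0}2\exp\big(4Md_j^{1/4}-c\,d_j^{1/2}\big)\le1 .
\end{equation}
Put $n=M/\Phi(1)$, which need not be an integer. For $k\in\mathcal K$, Lemma \ref{lem:boost} gives
\[
n/d_k\le CMB_k\,e^{-c(B_k-B_{j_0})} .
\]
We may therefore choose $k\in\mathcal K$ so that $ns_k^2$ is as small as we wish. Note that $nG(r)\le2M\sqrt r$ for all $r>0$.

Let $F(s)=n\omega([0,s])$. For each integer $1\le i<n$, let $x_i$ be the first point with $F(x_i)=i$, and put $p(x)=\prod_i(1-x/x_i)$. The $x_i$ divide $(0,\infty)$ into intervals of $dF$-mass $1$, except that the last has mass at most $1$. We estimate $p$ by comparing each of its factors with the integral over an adjacent interval.

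The function $s\mapsto\log(1+r/s)$ is positive and decreasing. Using the intervals to the left of the $x_i$, we get
\begin{equation}\label{eq:upper}
|p(x)|\le p(-x)\le e^{nG(x)},\qquad x>0 .
\end{equation}
Now use the intervals to the right, together with $F(s)\le nG(s)/\log2\le3M\sqrt s$ on the first interval. This gives
\begin{equation}\label{eq:lower}
\log p(-1)\ge M-\int_0^1\log(1+9M^2/r^2)\,dr\ge M-2\log M-C .
\end{equation}

Next let $z=xe^{i\vartheta}$, with $x>0$ and $0<\vartheta<\pi/2$. The function $s\mapsto\log|1-z/s|$ decreases to its minimum $\log\sin\vartheta$ and then increases to $0$. For zeros before the minimum we use the interval to the left, and for the others the interval to the right. Only the interval containing the minimum is left out, so
\[
\log|p(x)|\le\log|p(z)|\le ng(z)+\log(1/\sin\vartheta).
\]
Every $x\in E\setminus\{0\}$ is an endpoint of a subinterval of $E$ of logarithmic length $w=1/(2+2x)$. Indeed, $w_j\ge1/x$ when $\log x\in J_j$. The harmonic measure estimate for a disc slit along a radius gives $g(xe^{i\vartheta})\le C\sqrt{\vartheta/w}\,G(ex)$ for $\vartheta<w$. With $\vartheta=(2M(1+x))^{-2}$, we obtain
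\begin{equation}\label{eq:onE}
|p(x)|\le CM^2(1+x)^2,\qquad x\in E .
\end{equation}

We can now bound $\E[p(X_1)^2]$. By \eqref{eq:onE}, the event $\{X_1\in E\}$ contributes at most $CM^4$. If $Y_1$ lies in the part of $J_j$ that was removed, then $|Z_j|>w_j$ by \eqref{eq:lattice}, and $p(X_1)^2\le\exp(4Md_j^{1/4})$ by \eqref{eq:upper}. These events contribute at most $1$ in total, by \eqref{eq:chernoff} and \eqref{eq:j0}. On $\{X_1>R\}$ we have $|p(X_1)|\le(CX_1/R)^n$ and $1<X_1/R\le e^{Z_k-1}$. Taking $u=s_k^{-2}\ge2n$, we get
\[
\E[p(X_1)^2;X_1>R]\le C^{2n}\,\E[e^{u(Z_k-1)}]\le C^{2n}e^{-1/(2s_k^2)}\le1,
\]
provided $ns_k^2$ is small enough.

Thus $\E[p(X_1)^2]\le CM^4$, whereas $p(-1)\ge cM^{-2}e^M$ by \eqref{eq:lower}. As $M$ is arbitrary, (F2) shows that $X_1$ is determinate.

For the last assertion of the theorem, take $h_1=2^{-8}$ and $h_{k+1}=2^{-h_k^{-1/2}}$. Then \eqref{eq:tower} holds and \eqref{eq:brjuno} fails, while $\lambda_kh_k^p\asymp h_k^{p-3/2}$ is summable for $p>3/2$. \qed

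\subsection{Proofs of Theorem \ref{thm:holder} and Corollary \ref{cor:lin}}\label{sec:pfholder}

Let $\nu$ be the law of a non-discrete positive variable with finite moments. For a finite or infinite increasing sequence $\mathbf a=(a_j)$ of positive numbers, let $\Delta(\mathbf a)$ be the distance in $L^2(\nu)$ from the constant $1$ to the span of the $x^{a_j}$. The next lemma is Smith's comparison theorem \cite{Smith}. We recall its short proof.

\begin{lemma}\label{lem:smith}
If $a_j\le a_j'$ for all $j$, then $\Delta(\mathbf a)\le\Delta(\mathbf a')$.
\end{lemma}

\begin{proof}
It is enough to treat sequences of finite length $n$. Raising the exponents one at a time, beginning with the largest, we may assume that they differ only at one index $j$.

Let $Q=1+\sum c_i'x^{a_i'}$ be the minimizer for $\mathbf a'$. It is orthogonal to a Chebyshev system of $n$ functions, so it changes sign at $n$ positive points. Let $P=1+\sum c_ix^{a_i}$ vanish at the same points. By Descartes' rule of signs, $P$ and $Q-P$ have simple zeros at these points and no other positive zeros, and their coefficients alternate in sign. The $j$th coefficient of $Q-P$ is $-c_j$, of sign $(-1)^{j+1}$, so its first coefficient is positive. Hence $Q-P$ and $P$ have the same sign on $(0,\infty)$, and $|P|\le|Q|$.
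\end{proof}

\begin{lemma}\label{lem:muntz}
If $\nu$ is indeterminate and $a_j\ge j-r$ for some integer $r\ge1$ and all $j$, then $\Delta(\mathbf a)>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:smith}, we may replace $\mathbf a$ by $(\beta_1,\dots,\beta_r,1,2,3,\dots)$, where $0<\beta_1<\dots<\beta_r<\min(1,a_1)$. By (F2), each element of the closed span of $x,x^2,\dots$ agrees $\nu$-a.e.\ with an entire function vanishing at $0$. Adding a finite-dimensional space preserves closedness. So $\Delta(\mathbf a)=0$ would give
\[
1=f(x)+\sum_{i\le r}c_ix^{\beta_i}\qquad\nu\text{-a.e.},
\]
with $f$ entire and $f(0)=0$. The support of $\nu$ has an accumulation point in $(0,\infty)$, so this identity holds on all of $(0,\infty)$. Letting $x\to0$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
List the numbers $jp_i$, for $j\ge1$ and $1\le i\le k$, with multiplicity, as $t_1\le t_2\le\cdots$. At least $\sum_i\lfloor(n+k)/p_i\rfloor\ge n$ of them do not exceed $n+k$, so $t_n\le n+k$. Let $\mathcal A_i$ be the set of $n$ for which $t_n$ comes from the index $i$. These sets partition the positive integers, and the $j$th element of $\mathcal A_i$ is at least $jp_i-k$.

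Apply Lemma \ref{lem:muntz} to the law of $\xi_i^{p_i}$ and the exponents $n/p_i$, $n\in\mathcal A_i$. We obtain a square integrable variable $F_i$, which is a function of $\xi_i$, such that
\[
\E[F_i]=1,\qquad\E[F_i\xi_i^n]=0\quad(n\in\mathcal A_i).
\]
Put $F=F_1\cdots F_k$ and $\xi=\xi_1\cdots\xi_k$. By independence, $F$ is square integrable and $\E[Fp(\xi)]=p(0)$ for every polynomial $p$. For the quadratures (F3) of the law of $\xi$, the Cauchy--Schwarz inequality gives
\[
\nu_n(\{0\})=\E[P_n(\xi)^2]\ge1/\E[F^2].
\]
Every weak limit point of $(\nu_n)$ therefore has an atom at $0$, while $\xi>0$. Thus $\xi$ is indeterminate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lin}]
The first statement holds because the series in \eqref{eq:iff} depends only on $st$. For the second we may assume that $\Pi$ is infinite, since otherwise (a) holds. The laws of the $X_t$ then have no atoms \cite[Theorem 27.4]{Sato}. Apply Theorem \ref{thm:holder}, with all $p_i=k$, first to $k$ independent copies of $X_1$ and then to $k$ independent copies of $X_{1/k}^{1/k}$.
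\end{proof}

\end{document}
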